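\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\RR}{\mathbb{R}} \newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Ff}{\mathcal{F}} \newcommand{\Dd}{\mathcal{D}}
\newcommand{\Pt}{\widetilde{P}}
\newcommand{\Real}{\operatorname{Re}} \newcommand{\Tr}{\operatorname{Tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{pre-note}[thm]{Note}
\newenvironment{note}{\begin{pre-note}\rm}{\end{pre-note}}
\newenvironment{proof}{\par\noindent{\bf Proof\ }}{$\quad\clubsuit$\par}

\begin{document}
\parindent=0pt \parskip=8pt

\begin{center}
{\bf A SHORT PROOF OF CONNES'S TRACE FORMULA FOR THE QUATERNIONS}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

We give a short proof of Burnol's quaternionic version of the local trace
formula of Connes, in both its exact and its asymptotic form. Connes's operator
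is an absolutely convergent integral of rank one operators, which shows at once
that it has a trace and what the trace is. The constant term is identified by a
formal argument about convolutions. The only harmonic analysis required is the
Plancherel and inversion theory of $\RR^4$.

{\parskip=0pt\tableofcontents}

\section{Introduction}

Let $U_f$ be multiplicative convolution with a test function $f$, and let
$P_\Lambda$ and $\Pt_\Lambda$ be the cut-offs at $\Lambda$ in the variable $x$
and in its Fourier dual $y$. Over a commutative local field, Connes \cite{Co}
found the local term of Weil's explicit formula \cite{We} as the constant term
in the expansion of $\Tr(\Pt_\Lambda P_\Lambda U_f)$ for $\Lambda\to\infty$.
Burnol \cite[Theorem 5.1]{Bu1} proved that over the quaternions this operator
is of trace class, with
$$\Tr(\Pt_\Lambda P_\Lambda U_f)=\big((2\log\Lambda-B)_+If\big)(1)
=2\log(\Lambda)f(1)-(Hf)(1)+o(1).$$
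Here $If(g)=f(g^{-1})$, $B=\log|y|$, and $H=\log|x|+\log|y|$ is the conductor
operator, which he had studied in the commutative case in \cite{Bu2,Bu3}.

The proof in \cite{Bu1} has three parts. The existence of the trace comes from
smoothing the cut-off, passing to a torus and comparing with powers of the
Laplacian. Its value comes from a computation with Hilbert--Schmidt kernels.
The constant term then requires $HI=IH$, and this is the longest part. It rests
on a self-adjointness theorem, on the commutativity of a von Neumann algebra
(through Peter--Weyl theory), and on a domain stable under the Fourier
transform, obtained by computing and estimating the quaternionic Gamma
functions.

Other proofs are known in the commutative case. The proof by quantized calculus
(\cite[Chapter 2]{CM}, reviewed in \cite{CC1}) starts from the Gamma factors of
Tate \cite{Ta}. Its geometric version \cite[\S1]{CC2} uses estimates for these
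factors and the Fourier transform of $\log|y|$. Meyer \cite{Me} treats a
variant with smooth cut-offs. In these approaches the symmetry of the constant
term under inversion can be read off from an explicit expression, as a
logarithmic derivative of Gamma functions or as a finite part integral.

Our proof needs no such expression. We first show that a real symmetric
operator commuting with left and right translations commutes with the
inversion. No self-adjointness is involved, so this applies directly to $H$ on
test functions. We then write $\Pt_\Lambda P_\Lambda U_f$ as an integral over
$|x|\le\Lambda$ of rank one operators, whose norms are a constant times
$|x|^{1/2}$ and whose traces are the partial Fourier integrals of $If$ at the
point $1$. This single step replaces the first two parts of Burnol's proof, and
gives a bound for the trace norm as well.

The proof is complete at the end of Section 4. Section 5 is a complement: it
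recovers in a few lines Burnol's description of $H$ by logarithmic derivatives
of Gamma functions, and checks that his definition of $H$ agrees with ours on
test functions.

\section{Symmetric invariant operators}

Let $G$ be a unimodular Lie group with Haar measure $d^*g$. Put
$L^2=L^2(G,d^*g)$ and $\Dd=C_c^\infty(G)$. We use the \emph{bilinear} form
$(u,v)=\int uv\,d^*g$, and the word ``symmetric'' refers to this form. The
translations and the inversion are
$$L_gv(x)=v(g^{-1}x),\qquad R_gv(x)=v(xg^{-1}),\qquad Iv(x)=v(x^{-1}).$$
The convolution of $u,v\in L^2$ is the continuous function
\begin{equation}\label{conv}
(u*v)(x)=\int u(g)\,L_gv(x)\,d^*g=\int v(g)\,R_gu(x)\,d^*g=(R_xIu,v).
\end{equation}

\begin{lem}\label{inv}
A symmetric linear map $M:\Dd\to L^2$ which commutes with all $L_g$ and $R_g$
commutes with $I$.
\end{lem}

\begin{proof}
Let $u,v,w\in\Dd$. Then $u*v\in\Dd$, and by symmetry and Fubini's theorem
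$$(M(u*v),w)=\int u(g)\,(L_gv,Mw)\,d^*g=\int u(g)\,(L_gMv,w)\,d^*g=(u*Mv,w).$$
So $M(u*v)=u*Mv$. The second integral in (\ref{conv}) gives in the same way
$M(u*v)=Mu*v$. The continuous functions $u*Mv$ and $Mu*v$ therefore agree at
$1$, and
$$(MIu,v)=(Iu,Mv)=(u*Mv)(1)=(Mu*v)(1)=(IMu,v).$$
As $v$ is arbitrary, $MIu=IMu$.
\end{proof}

\begin{note}
The idea is classical. It is a form of Gelfand's trick, and for bounded $M$ it
amounts to the identity $JZJ=Z^*$, with $Jv=\overline{Iv}$, for central
elements $Z$ of the group von Neumann algebra (see \cite{Di}).
\end{note}

\section{The Fourier transform and the conductor operator}

Our normalizations are those of \cite{Bu1}. On the quaternions $\HH$ we take
the measure $dx=4\,dx_0dx_1dx_2dx_3$ and the module $|x|=(x\overline x)^2$. The
Fourier transform is
$$\Ff\varphi(y)=\int\varphi(x)\exp(4\pi i\Real(xy))\,dx.$$
In the coordinates $\sqrt2\,x$ this is the usual transform of $\RR^4$ followed
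by $y\mapsto-\overline y$. It is unitary, and $\Ff^2\varphi(x)=\varphi(-x)$.

From now on $G=\HH^\times$ and $d^*g=dg/(c|g|)$ with $c=2\pi^2$. The image of
$d^*g$ under $g\mapsto t=|g|$ is $dt/t$. We identify $L^2(\HH,dx)$ with $L^2$
through $\varphi\mapsto v=\sqrt{c|x|}\,\varphi$. As in Burnol's theorem, values
at points are those of $v$, and we always choose continuous representatives.
After this identification $\Ff$ and $\Ff^{-1}$ have the kernels $e(xy)$ and
$\overline{e(xy)}$, where
$$e(g)=c\,|g|^{1/2}\exp(4\pi i\Real g),\qquad e(xy)=e(yx).$$
So both are symmetric, and a change of variable gives
\begin{equation}\label{transl}
\Ff L_gv(y)=\Ff v(yg),\qquad \Ff R_gv(y)=\Ff v(gy).
\end{equation}
If $v\in\Dd$ then $\varphi$ and $\Ff\varphi$ are Schwartz functions on $\HH$,
so that for every $n$
\begin{equation}\label{decay}
\Ff v(y)=O\big(|y|^{1/2}(1+|y|)^{-n}\big).
\end{equation}

\begin{definition}
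Let $A$ be multiplication by $\log|x|$, and $P_t$ multiplication by the
indicator function of $\{|x|\le t\}$. Put $B=\Ff A\Ff^{-1}$ and
$\Pt_t=\Ff P_t\Ff^{-1}$. The \emph{conductor operator} is $H=A+B$, on the
intersection of the domains of $A$ and $B$.
\end{definition}

This intersection contains $\Dd$, by (\ref{decay}). Since $|-x|=|x|$, we have
$m(B)=\Ff m(A)\Ff^{-1}=\Ff^{-1}m(A)\Ff$ for any Borel function $m$. These two
expressions are transposes of each other, so $m(B)$ is symmetric. In particular
$B$ and $\Pt_t$ are symmetric. For $v$ in the domain of $m(B)$, Fourier
inversion reads
\begin{equation}\label{mB}
(m(B)v)(x)=\int m(\log|y|)\,\overline{e(xy)}\,\Ff v(y)\,d^*y,
\end{equation}
and gives a continuous function, whenever the integral converges absolutely. We
use it in two cases. The first is $v\in\Dd$ with $m$ of at most linear growth,
where (\ref{decay}) applies. The second is $v\in L^2$ with $m(B)=\Pt_t$, where
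the Cauchy--Schwarz inequality applies because
\begin{equation}\label{norm}
\int_{|y|\le t}|e(xy)|^2\,d^*y=c^2\,t\,|x|.
\end{equation}

\begin{lem}\label{even}
For $f\in\Dd$ one has $(BIf)(1)=(Hf)(1)$.
\end{lem}

\begin{proof}
Let $T$ be $L_g$ or $R_g$. Then $AT=T(A+\log|g|)$, while (\ref{transl}) gives
$BT=T(B-\log|g|)$. Hence $H$ commutes with $T$, as observed in \cite{Bu1,Bu2}.
It is symmetric, so $HIf=IHf$ by Lemma \ref{inv}. Both sides are continuous.
Evaluate them at $1$, where $AIf$ vanishes.
\end{proof}

\section{Connes's operator as an integral of rank one operators}

For $f\in L^1\cap L^2$ let $U_f$ be the bounded operator $v\mapsto f*v$. On
$L^2(\HH,dx)$ it sends $\varphi$ to $\int f(g)|g|^{-1/2}\varphi(g^{-1}x)\,d^*g$.

\begin{lem}\label{rank}
For $f\in L^1\cap L^2$ and $\Lambda>0$, the operator
$\Pt_\Lambda P_\Lambda U_f$ is of trace class, with trace norm at most
$2c\Lambda\|f\|_2$, and
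\begin{equation}\label{mean}
\Tr(\Pt_\Lambda P_\Lambda U_f)=\int_0^{\Lambda^2}(\Pt_tIf)(1)\,\frac{dt}t.
\end{equation}
\end{lem}

\begin{proof}
By (\ref{conv}) and (\ref{mB}), for $v,w\in L^2$ and $x\in G$,
$$(U_fv)(x)=(f_x,v),\qquad(\Pt_\Lambda w)(x)=(q_x,w),$$
where $f_x=R_xIf$, and $q_x$ is the Fourier transform of
$y\mapsto\mathbf 1_{|y|\le\Lambda}\,\overline{e(xy)}$. These two vectors of
$L^2$ depend continuously on $x$. Their norms are $\|f\|_2$ and, by
(\ref{norm}), $c\sqrt{\Lambda|x|}$. Now
$$(w,\Pt_\Lambda P_\Lambda U_fv)=(\Pt_\Lambda w,P_\Lambda U_fv)
=\int_{|x|\le\Lambda}(q_x,w)\,(f_x,v)\,d^*x.$$
This says that $\Pt_\Lambda P_\Lambda U_f$ is the integral over $|x|\le\Lambda$
of the rank one operators $v\mapsto(f_x,v)\,q_x$. The integral converges
absolutely in the Banach space of trace class operators, since
$$\int_{|x|\le\Lambda}\|q_x\|_2\,\|f_x\|_2\,d^*x
=c\sqrt\Lambda\,\|f\|_2\int_0^\Lambda\sqrt t\;\frac{dt}t=2c\Lambda\|f\|_2.$$
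So we may take the trace under the integral sign. By (\ref{transl}) we have
$\Pt_\Lambda R_x=R_x\Pt_{\Lambda|x|}$, and the trace of the integrand is
$$(q_x,f_x)=(\Pt_\Lambda R_xIf)(x)=(\Pt_{\Lambda|x|}If)(1).$$
Setting $t=\Lambda|x|$ gives (\ref{mean}).
\end{proof}

\begin{thm}[Burnol]\label{main}
Let $f$ be smooth and compactly supported on $\HH^\times$. For every
$\Lambda>0$ the operator $\Pt_\Lambda P_\Lambda U_f$ is of trace class and
$$\Tr(\Pt_\Lambda P_\Lambda U_f)=\big((2\log\Lambda-B)_+If\big)(1),$$
where $a_+=\max(a,0)$. As $\Lambda\to\infty$ one has, for every $p>0$,
$$\Tr(\Pt_\Lambda P_\Lambda U_f)=2\log(\Lambda)f(1)-(Hf)(1)+O(\Lambda^{-p}).$$
\end{thm}

\begin{proof}
Insert (\ref{mB}) in (\ref{mean}) and exchange the two integrals, as
(\ref{decay}) allows. Since
$$\int_0^{\Lambda^2}\mathbf 1_{|y|\le t}\,\frac{dt}t=(2\log\Lambda-\log|y|)_+,$$
the first formula results from (\ref{mB}). Writing $a_+=a+(-a)_+$, it becomes
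$$\Tr(\Pt_\Lambda P_\Lambda U_f)
=2\log(\Lambda)f(1)-(BIf)(1)+\big((B-2\log\Lambda)_+If\big)(1).$$
The middle term is $-(Hf)(1)$ by Lemma \ref{even}. By (\ref{mB}) and
(\ref{decay}), for each $n>1$ the last term is bounded by a constant times
$\int_{\Lambda^2}^\infty\log(t/\Lambda^2)\,t^{-n}\,dt=\Lambda^{2-2n}/(n-1)^2$.
\end{proof}

\begin{note}
Integrating rank one operators is a standard device in the theory of
reproducing kernels. The Fourier integral with weight
$(2\log\Lambda-\log|y|)_+$ to which it leads here is formula (C) of \cite{Bu1},
and goes back to \cite{Co}. The relation
$\Pt_\Lambda R_x=R_x\Pt_{\Lambda|x|}$ plays the part of the change of variable
$Y=xy$ made there.
\end{note}

\begin{note}
With Tate's characters, modules and measures, the same proof applies to $\RR$
(with $c=2$) and to $\CC$ (with $c=2\pi$).
\end{note}

\section{Complement: the spectral functions of $H$}

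Let $W_N$ be the space of restrictions to the sphere $|x|=1$ of harmonic
polynomials $Y$ homogeneous of degree $N$. We quote two facts from
\cite[Chapter IV, \S\S2--3]{SW}. The $L^2$ space of the sphere is the
orthogonal sum of the $W_N$, and in $L^2(\HH,dx)$ one has Hecke's identity
\begin{equation}\label{hecke}
\Ff\big(Y(\overline x)\exp(-2\pi x\overline x)\big)(y)
=i^N\,Y(y)\exp(-2\pi y\overline y).
\end{equation}
For $F\in W_N$ and $k\in L^2((0,\infty),dt/t)$, write $F\otimes k$ for the
function $F(g/|g|^{1/4})\,k(|g|)$, and let
$\widehat k(\tau)=\int k(t)\,t^{i\tau}\,dt/t$. Let $\Delta$ be the span of the
$F\otimes k$ with $\widehat k$ in the Schwartz class. In \cite{Bu1} the
conductor operator is the unique self-adjoint extension of $A+B$ from $\Delta$,
and the quaternionic Gamma functions are found to be
$$\Gamma_N(s)=i^N(2\pi)^{2-4s}\,\frac{\Gamma(2s+N/2)}{\Gamma(2-2s+N/2)}.$$

\begin{thm}[Burnol]
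The operator $H$ is defined on $\Delta$, and acts on $F\otimes k$, $F\in W_N$,
by multiplying $\widehat k$ by
$$h_N(\tau)=\frac{\Gamma_N'}{\Gamma_N}\Big(\frac12+i\tau\Big)
=-4\log(2\pi)+4\Real\frac{\Gamma'}{\Gamma}\Big(1+\frac N2+2i\tau\Big).$$
It is essentially self-adjoint on $\Delta$, and its self-adjoint extension
equals $A+B$ on $\Dd$.
\end{thm}

\begin{proof}
Put $k_N(t)=t^{1/2+N/4}\exp(-2\pi\sqrt t)$. Then (\ref{hecke}) says that
$\Ff I$ sends $F\otimes k_N(1/t)$ to $i^NF\otimes k_N$. With $s=\frac12+i\tau$,
$$\widehat{k_N}(\tau)=2\,(2\pi)^{-2s-N/2}\,\Gamma(2s+N/2).$$
This never vanishes, so the dilates of $k_N(1/t)$ span a dense subspace of
$L^2(dt/t)$. The unitary operator $\Ff I$ commutes with positive dilations, by
(\ref{transl}). Hence, first for these dilates and then for every $k$, it acts
on $F\otimes k$ by multiplying $\widehat k$ by the function of modulus one
$$\gamma_N(\tau)=i^N\,\widehat{k_N}(\tau)/\widehat{k_N}(-\tau)=\Gamma_N(s).$$
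Now $A$ acts on $\widehat k$ as $D=-i\,d/d\tau$, and
$B=-(\Ff I)A(\Ff I)^{-1}$ because $IAI=-A$. By Stirling's formula
$-i\gamma_N'/\gamma_N=h_N$ is $O(\log(2+|\tau|))$, so $\Delta$ lies in both
domains. On $\Delta$, then, $H$ acts as $D-\gamma_ND\gamma_N^{-1}=h_N$.

Since $h_N$ is real and smooth, multiplication by $h_N\pm i$ maps
$C_c^\infty(\RR)$ onto itself. So $(H\pm i)\Delta$ is dense, and $H|_\Delta$ is
essentially self-adjoint. Its self-adjoint extension is its adjoint, which
contains every hermitian extension of $H|_\Delta$. In particular it contains
$A+B$ on the intersection of the two domains.
\end{proof}

\begin{note}
Computing Gamma factors on Gaussians is the method of \cite{Ta}, and the
passage from $\gamma_N$ to $h_N$ is taken from \cite{Bu1,Bu3}. The
diagonalization of the Fourier transform by spherical harmonics and the Mellin
transform is also familiar in Euclidean analysis, see for instance \cite{Ya}.
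\end{note}

\end{document}
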